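\documentclass{amsart}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\GL}{GL}
\newcommand{\MW}{\mathrm{MW}(f)}
\newcommand{\Nef}[1]{\overline{A(#1)}}
\newcommand{\Mov}[1]{\overline{M(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title[The cone conjecture in index $n-1$]{A short proof of the cone conjecture for blowups of Fano manifolds of index $n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

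\begin{abstract}
Let $Z$ be a Fano manifold of dimension $n\geq 3$ with $-K_Z=(n-1)H$,
and let $X$ be obtained by blowing up the base points of a general
linear system of dimension $n-1$ in $|H|$. Coskun and
Prendergast-Smith proved the Morrison--Kawamata cone conjecture for
$X$ by going through the classification of such $Z$. We give a short
proof that treats all cases together and requires no knowledge of the
reducible fibers or the flops of $X$. Its main tools are the Hodge
index theorem and the minimal model program for klt pairs with big
boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section-introduction}

We work over an algebraically closed field of characteristic zero. Fix
a smooth projective variety $Z$ of dimension $n\geq 3$ with an ample
divisor $H$ such that $-K_Z=(n-1)H$. Fix also a linear system
$V\subset |H|$ of dimension $n-1$ whose base scheme $\Gamma$ is finite
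and reduced, and put $X=\operatorname{Bl}_\Gamma Z$. For general $V$,
Coskun and Prendergast-Smith \cite{CPS} showed that $X$ satisfies the
Morrison--Kawamata cone conjecture. The purpose of this paper is to
give a simpler proof of their theorem.
\smallskip

The nef cone of a variety records its morphisms to other projective
varieties, and the movable cone records its rational contractions. On
a Fano variety both cones are rational polyhedral \cite{KM, BCHM}. The
cone conjecture \cite{Morrison, Kawamata, Totaro} says that on a
Calabi--Yau pair the same is true up to symmetry. We begin with its
precise statement.
\medskip

\noindent{\bf The cone conjecture.} Inside the real N\'eron--Severi
space $N^1(X)$, write $\Nef{X}$ for the nef cone and $\Mov{X}$ for the
closed cone generated by movable divisors, those whose stable base
locus contains no divisor. A superscript $e$ means intersection with
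the cone generated by effective divisors. A cone is {\em rational
polyhedral} if finitely many integral classes generate it. A {\em
polytope} is the convex hull of finitely many real classes. A {\em
fundamental domain} for a group $G$ acting on a cone $C$ is a subcone
$\Pi$ such that $G\cdot\Pi=C$ and no $g\neq 1$ carries an interior
point of $\Pi$ to an interior point of $\Pi$.
\smallskip

A {\em small $\QQ$-factorial modification}, or SQM, of $X$ is a normal
$\QQ$-factorial projective variety $Y$ together with a birational map
$X\dashrightarrow Y$, the {\em marking}, that is an isomorphism in
codimension one. We always use the marking to identify divisors on $Y$
with divisors on $X$. Thus $N^1(Y)=N^1(X)$ and
$\Nef{Y}\subset\Mov{Y}=\Mov{X}$. A {\em pseudo-automorphism} is a
birational self-map of $X$ that is an isomorphism in codimension one.
\smallskip

For an effective $\RR$-divisor $\Delta$, one calls $(X,\Delta)$ a {\em
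klt Calabi--Yau pair} if it is klt and $K_X+\Delta\equiv 0$. Let
$\Aut(X,\Delta)$ and $\PsAut(X,\Delta)$ be the groups of automorphisms
and pseudo-automorphisms taking $\Delta$ to itself. An asterisk
denotes their images in $\GL(N^1(X))$.

\begin{conjecture}[Morrison--Kawamata]\label{conj}
The following hold for every $\QQ$-factorial projective klt
Calabi--Yau pair $(X,\Delta)$.
\begin{enumerate}
\item The group $\Aut^*(X,\Delta)$ has a rational polyhedral
fundamental domain on $\Nef{X}^e$. It has finitely many orbits on the
faces of $\Nef{X}^e$ given by birational contractions or fiber space
structures.
\item The group $\PsAut^*(X,\Delta)$ has a rational polyhedral
fundamental domain on $\Mov{X}^e$. It has finitely many orbits on the
cones $\Nef{Y}^e$, where $Y$ runs over the SQMs of $X$.
\end{enumerate}
\end{conjecture}

The conjecture is known for surface pairs \cite{Totaro}. Its relative
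form has been studied by Kawamata \cite{Kawamata} for threefolds, by
Filipazzi--Hacon--Svaldi \cite{FHS} for elliptic fibrations, and by
Li--Zhao \cite{LZ} by means of Shokurov polytopes. See \cite{GLSW} for
the implications among its different versions.
\smallskip

We return to $X=\operatorname{Bl}_\Gamma Z$. Here $-K_X$ is
base-point-free, so half of a general member of $|-2K_X|$ is one
possible choice of $\Delta$. We prove the following.

\begin{theorem}\label{main}
Conjecture \ref{conj} holds for every klt Calabi--Yau pair
$(X,\Delta)$ with $X=\operatorname{Bl}_\Gamma Z$. Moreover, $\Nef{X}$
is generated by finitely many base-point-free classes, and
$\Mov{X}^e=\Mov{X}$.
\end{theorem}

This includes all the varieties of \cite{CPS}. Indeed, $|H|$ is
base-point-free if $H^n\geq 2$, and has dimension $n-1$ and a single
reduced base point if $H^n=1$ \cite{Fujita}. By Bertini's theorem, a
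general $V$ therefore satisfies our hypothesis.
\smallskip

The proof in \cite{CPS} follows Fujita's division of the varieties $Z$
into nine types. It determines the reducible fibers of the elliptic
fibration $f:X\to\PP^{n-1}$ defined by $V$, follows sequences of flops
of their components, and in the hardest cases computes the resulting
nef cones ray by ray. One type is taken from \cite{PS}, and two others
depend on \cite{Kawamata}. Later Xu \cite{Xu} proved the conjecture
whenever $\kappa(X,-K_X)\geq \dim X-2$, which covers our pairs, for
special $V$ as well. That proof uses good minimal models and the
geography of log models for boundaries that need not be big, a variant
of the conjecture over finitely generated fields, and Looijenga's
theory of cones of polyhedral type \cite{Looijenga}. Assuming the
existence of good minimal models, Xu \cite{Xu2} has recently treated
all rationally connected pairs, using boundedness theorems for Fano
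type fibrations.
\smallskip

Our proof needs none of these results. Write
$L=f^*\OO_{\PP^{n-1}}(1)$. First, the Hodge index theorem shows that
translations of the generic fiber move every movable class into the
cone over one polytope, in which $L$ is the only class of degree zero
on the fibers. Second, we cover the movable part of this polytope by
finitely many polytopes, each semi-ample on some SQM. This is done by
an induction that works near a class $D$ once $D$ is known to be the
pullback of an ample class. If $D$ has positive degree, the minimal
model program with big boundary provides this on an SQM. For $D=L$
there is no big boundary, but the morphism we need is $f$ itself. As a
result, the only deep theorem we use is the one of
Birkar--Cascini--Hacon--McKernan stated as Theorem \ref{bchm}, and
\cite{CPS} relies on the same minimal model program. We do not recover
the explicit lists of extremal rays found in \cite{CPS}, which are not
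part of the conjecture.
\smallskip

Several ideas are borrowed. The use of translations comes from
\cite{Kawamata, Totaro, PS, CPS}, and it is combined with polytopes of
divisors in \cite{FHS, Xu}; see also \cite{LZ}. The big boundary in
Lemma \ref{lemma-model} is adapted from \cite[Lemma 5.1]{CPS}. The
bilinear form of \S\ref{section-fibration} and its positivity on
movable divisors were used for $H^n\leq 4$ by Laface--Tironi--Ugaglia
\cite[\S 1.1]{LTU}. The induction is modeled on the proof of
finiteness of models in \cite[\S 7]{BCHM}, a result that goes back to
Shokurov \cite{Shokurov}. Statements about the nef cone are deduced
from statements about the movable cone in \cite{GLSW, Xu}.
\smallskip

In \S\ref{section-fibration} we construct the polytope, and in
\S\ref{section-sqm} we cover it. The two parts of the conjecture are
deduced in \S\ref{section-nef} and \S\ref{section-movable}. The
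appendix proves the elementary fact that turns a covering cone into a
fundamental domain.

\section{The elliptic fibration}\label{section-fibration}

In this section we describe the translations of the elliptic fibration
and bound the movable cone modulo their action. From now on
$(X,\Delta)$ is a pair as in Theorem \ref{main}.
\smallskip

Let $\pi:X\to Z$ be the blowup, and let $E_1,\dots,E_r$ be its
exceptional divisors, where $r=H^n\geq 1$. At each point of $\Gamma$,
the equations of a basis of $V$ are local coordinates. Hence $V$
defines a morphism $f:X\to\PP^{n-1}$ that maps each $E_i$
isomorphically to $\PP^{n-1}$, and
\[
L:=f^*\OO_{\PP^{n-1}}(1)=\pi^*H-E_1-\dots-E_r,\qquad -K_X=(n-1)L.
\]
Since $f$ has a section, its Stein factorization gives
$f_*\OO_X=\OO_{\PP^{n-1}}$. By adjunction, the generic fiber $X_\eta$
is an elliptic curve. Because $Z$ is Fano, linear and numerical
equivalence of divisors agree on $Z$, and hence on $X$. We regard
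$\Pic(X)$ as a lattice in $N^1(X)$.
\smallskip

For $D,D'\in N^1(X)$ put
\[
(D,D')=D\cdot D'\cdot L^{n-2},\qquad \deg D=(D,L).
\]
Thus the {\em degree} of a class is its degree on $X_\eta$, and
$L^\perp$ is the hyperplane of classes of degree zero.

\begin{lemma}\label{lemma-form}
The form $(\ ,\ )$ has the following properties.
\begin{enumerate}
\item It is negative definite on $L^\perp/\RR L$.
\item If $D\in\Mov{X}$ and $B$ is pseudo-effective, then
$(D,B)\geq 0$.
\end{enumerate}
Consequently, a class in $\Mov{X}$ either has positive degree or lies
in $\RR_{\geq 0}L$.
\end{lemma}

\begin{proof}
The decomposition $N^1(X)=\pi^*N^1(Z)\oplus\bigoplus_i\RR E_i$ is
orthogonal, and $(E_i,E_i)=-1$. On $N^1(Z)$ the form is
$D\cdot D'\cdot H^{n-2}$, which has signature $(1,\rho(Z)-1)$ by the
Hodge index theorem. So the signature on $N^1(X)$ is $(1,\rho(X)-1)$.
As $L\neq 0$ and $(L,L)=0$, this gives (1).

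For (2), we may assume by linearity and continuity that $B$ is a prime
divisor and that $D$ is an effective divisor not containing $B$. Then
$D\cdot B$ is an effective cycle, and $L$ is nef.

Finally, if $D\in\Mov{X}$, then $\deg D\geq 0$ and $(D,D)\geq 0$ by
(2). If $\deg D=0$, then $D$ is a multiple of $L$ by (1). The multiple
is nonnegative because $D$ is pseudo-effective.
\end{proof}

The {\em Mordell--Weil group} $\MW=\Pic^0(X_\eta)$ acts on $X_\eta$ by
translations. We view its elements as birational self-maps of $X$ over
$\PP^{n-1}$, acting on divisors by pushforward.

\begin{lemma}\label{lemma-mw}
The group $\MW$ is contained in $\PsAut(X,\Delta)$.
\end{lemma}

\begin{proof}
Given $t\in\MW$, choose a smooth projective $\widetilde X$ and
birational morphisms $p,q:\widetilde X\to X$ with $q=t\circ p$. Since
$K_X$ is pulled back from $\PP^{n-1}$, we have $p^*K_X\sim q^*K_X$. So
the ramification divisors of $p$ and $q$ are linearly equivalent. An
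effective exceptional divisor is the only member of its linear system,
so they are equal. As $X$ is smooth, this means that $p$ and $q$
contract the same divisors. Hence $t$ is a pseudo-automorphism.

The condition $\Delta\equiv(n-1)L$ is a system of rational linear
equations in the coefficients of $\Delta$. So $\Delta$ is a convex
combination of effective $\QQ$-divisors of class $(n-1)L$. These are
pulled back from $\PP^{n-1}$, because
$H^0(X,mL)=H^0(\PP^{n-1},\OO(m))$ for all $m$. Therefore $t$ preserves
$\Delta$.
\end{proof}

\begin{proposition}\label{prop-polytope}
There is a polytope $P_0\subset N^1(X)$ such that every class in $P_0$
other than $L$ has positive degree, and
\[
\Mov{X}=\MW\cdot\RR_{\geq 0}\bigl(P_0\cap\Mov{X}\bigr).
\]
\end{proposition}

\begin{proof}
Let $W\subset N^1(X)$ be spanned by the vertical prime divisors, those
that do not dominate $\PP^{n-1}$. Then $L\in W\subset L^\perp$, and
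restriction identifies $N^1(X)/W$ with $\Pic(X_\eta)\otimes\RR$. On
this quotient $t\in\MW$ acts by
\[
y\mapsto y+(\deg y)\,t.
\]
So $\MW$ acts on its affine hyperplane $\{\deg y=1\}$ through a
lattice of translations of full rank. It follows that there is a
bounded set $\Omega\subset N^1(X)$ such that every class of degree one
has a translate in $\Omega+W$.

Consider the classes $D=\omega+w$ of degree one in $\Mov{X}$, with
$\omega\in\Omega$ and $w\in W$. Choose vertical prime divisors
$B_1,\dots,B_s$ spanning $W$, and $c>0$ such that every $cL-B_i$ is
effective. Lemma \ref{lemma-form}(2) gives
\[
0\leq (D,B_i)\leq (D,cL)=c.
\]
So the numbers $(w,B_i)$ are bounded independently of $D$. The form is
definite on $W/\RR L$, and hence $w$ is bounded modulo $\RR L$. We can
therefore write $D=D_0+aL$, with $D_0$ in a fixed bounded set of
classes of degree one. Since
\[
0\leq (D,D)=(D_0,D_0)+2a,
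\]
we have $a\geq a_0$ for a constant $a_0$. Choose a polytope $Q$ in the
hyperplane $\{\deg=1\}$ containing all the classes $D_0+a_0L$. Then
$D\in Q+\RR_{\geq 0}L$. By the last assertion of Lemma
\ref{lemma-form}, we may take for $P_0$ the convex hull of $Q$ and
$L$.
\end{proof}

\section{Small modifications of $X$}\label{section-sqm}

In this section we cover $P_0\cap\Mov{X}$ by finitely many cones, each
generated by base-point-free classes on an SQM. The induction requires
us to work over a base.
\smallskip

By a {\em model} we mean a morphism $h:Y\to U$ from an SQM of $X$ to a
normal projective variety. An {\em SQM over $U$} is then an SQM $Y'$
for which the induced map $Y'\dashrightarrow U$ is a morphism. Put
\[
M_U=\text{the closure of }\ \Mov{X}+h^*N^1(U)\ \text{ in }N^1(X).
\]
This cone does not change when $Y$ is replaced by an SQM over $U$, and
it equals $\Mov{X}$ when $U$ is a point. A real class is {\em
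semi-ample on $Y$ over $U$} if it is a nonnegative combination of
classes of line bundles $N$ on $Y$ for which $h^*h_*N\to N$ is
surjective.
\smallskip

We use the minimal model program in the following form.

\begin{theorem}[{\cite[Corollaries 1.4.2 and 3.9.2]{BCHM}}]\label{bchm}
Let $(Y,\Theta)$ be a $\QQ$-factorial projective klt pair, with
$\Theta$ a big effective $\RR$-divisor, and let $Y\to U$ be a morphism
to a normal projective variety. Then a finite sequence of
$(K_Y+\Theta)$-flips and divisorial contractions over $U$ leads either
to a Mori fiber space over $U$, or to a pair $(Y',\Theta')$ with
$K_{Y'}+\Theta'$ nef over $U$. In the second case there is a
factorization $Y'\to U'\to U$, with $U'$ normal and projective, such
that the class of $K_{Y'}+\Theta'$ is the pullback of a real class on
$U'$ that is ample over $U$.
\end{theorem}

\begin{lemma}\label{lemma-model}
Let $Y\to U$ be a model, and let $D\in M_U$ have positive degree. Then
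there are an SQM $Y'$ over $U$ and a model $Y'\to U'$ over $U$ such
that $D$ is the pullback of a class on $U'$ that is ample over $U$.
\end{lemma}

\begin{proof}
On $X$, write $D$ as the sum of an ample real class and a positive
multiple of a line bundle $N$ of positive degree. Riemann--Roch on
$X_\eta$ gives $f_*N\neq 0$, so $N+mL$ is effective for $m\gg 0$.
Hence, for some $m>0$, the class $D-mK_X$ contains a big effective
$\RR$-divisor $B$.

Since $K_X+\Delta$ and $K_Y+\Delta$ are numerically trivial, the
negativity lemma \cite[Lemma 3.39]{KM} shows that $(X,\Delta)$ and
$(Y,\Delta)$ have the same discrepancies. Thus $(Y,\Delta)$ is klt.
For small $\epsilon>0$, the divisor
\[
\Theta=(1-\epsilon m)\Delta+\epsilon B
\]
is therefore effective and big, $(Y,\Theta)$ is klt, and
$K_Y+\Theta\equiv\epsilon D$.

Apply Theorem \ref{bchm}. We only need to exclude divisorial
contractions and Mori fiber spaces. The first such step would contract
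an extremal ray $R$ on an SQM over $U$, where $D\cdot R<0$ and the
curves in $R$ cover a locus of codimension at most one. These curves
cannot all lie in the stable base locus of a movable divisor. So
$\Mov{X}$ is nonnegative on $R$. Classes pulled back from $U$ vanish
on $R$, and hence $M_U$ is nonnegative on $R$. This contradicts
$D\in M_U$.
\end{proof}

\begin{lemma}\label{lemma-lift}
Let $g:Y\to U'$ be a model over $U$, and let $D=g^*A$ with $A$ ample
over $U$. Then $D$ is semi-ample on $Y$ over $U$. If $v$ is semi-ample
on $Y$ over $U'$, then $v+bD$ is semi-ample on $Y$ over $U$ for all
$b\gg0$.
\end{lemma}

\begin{proof}
The class $A$ is a positive combination of line bundles that are very
ample over $U$. This proves the first claim. It also reduces the
second to the case where $A$ is such a line bundle and $v$ is a line
bundle $N$ with $g^*g_*N\to N$ surjective. By Serre's theorem,
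$g_*N\otimes A^{\otimes b}$ is generated over $U$ for large integers
$b$, and then so is $N\otimes g^*A^{\otimes b}$.
\end{proof}

Call a polytope in $N^1(X)$ {\em good over $U$} if there is a single
SQM over $U$ on which all its classes are semi-ample over $U$. It
suffices to check this on the vertices. The next proposition is the
main step of the proof.

\begin{proposition}\label{prop-cover}
Let $Y\to U$ be a model and $P\subset N^1(X)$ a polytope. Assume that
either
\begin{enumerate}
\item[(a)] every class in $P$ has positive degree; or
\item[(b)] $U$ is a point, and every class in $P$ other than $L$ has
positive degree.
\end{enumerate}
Then $P\cap M_U$ is contained in a finite union of polytopes that are
good over $U$.
\end{proposition}

\begin{proof}
We use induction on $\dim P$, for all models at once. Since
$P\cap M_U$ is compact, it is enough to cover a neighborhood in
$P\cap M_U$ of each of its points $D$.

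There is a model $Y'\to U'$ over $U$ such that $D$ is the pullback of
a class on $U'$ that is ample over $U$. If $\deg D>0$, this is Lemma
\ref{lemma-model}. Otherwise $D=L$ and $U$ is a point, and we take
$f:X\to\PP^{n-1}$. In both cases
\begin{equation}\label{eq-inclusion}
M_U+\RR D\subset M_{U'}.
\end{equation}

After intersecting $P$ with a small cube centered at $D$, we may
assume that all classes in $P\setminus\{D\}$ have positive degree. If
$P=\{D\}$, then $P$ is good over $U$ by Lemma \ref{lemma-lift}.
Otherwise, let $F$ be the union of the faces of $P$ that do not
contain $D$. These faces have smaller dimension and satisfy (a). By
the induction hypothesis for the model $Y'\to U'$, the set
$F\cap M_{U'}$ is covered by finitely many polytopes $Q_j$ that are
good over $U'$. Let $Y_j$ be the corresponding SQMs over $U'$.

On each $Y_j$, the class $D$ is still the pullback of the same class
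on $U'$. By Lemma \ref{lemma-lift}, there is $\epsilon\in(0,1)$ such
that $(1-\epsilon)D+\epsilon v$ is semi-ample on $Y_j$ over $U$, for
every $j$ and every vertex $v$ of $Q_j$. Hence the polytopes
\[
Q_j'=\{(1-s)D+sy \ :\ y\in Q_j,\ 0\leq s\leq\epsilon\}
\]
are good over $U$, as is $\{D\}$.

Now let $x\in P\cap M_U$ be different from $D$. The ray from $D$
through $x$ leaves $P$ at a point $y\in F$, so $x=(1-s)D+sy$ with
$0<s\leq 1$. By \eqref{eq-inclusion} we have $y\in M_{U'}$, and thus
$y\in Q_j$ for some $j$. Since $F$ is at positive distance from $D$,
we have $s\leq\epsilon$ for all $x$ close enough to $D$. Such $x$ lie
in $\bigcup_j Q_j'$.
\end{proof}

\begin{corollary}\label{cor-cover}
There are SQMs $\alpha_j:X\dashrightarrow X_j$ and cones $\Sigma_j$,
for $1\leq j\leq m$, such that $\Sigma_j$ is generated by finitely
many base-point-free classes on $X_j$ and
\[
\Mov{X}=\MW\cdot(\Sigma_1\cup\dots\cup\Sigma_m).
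\]
In particular, $\Mov{X}^e=\Mov{X}$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop-cover}(b) to the polytope $P_0$ of
Proposition \ref{prop-polytope}. By definition, a polytope that is
good over a point lies in a cone generated by finitely many
base-point-free line bundles on one SQM. On $X$, their classes are
integral, effective and movable.
\end{proof}

We will combine the corollary with a standard observation.

\begin{lemma}\label{lemma-proj}
Let $Y$ and $Y'$ be SQMs of $X$. If some class is ample on $Y$ and nef
on $Y'$, then the map $Y\dashrightarrow Y'$ induced by the markings is
an isomorphism.
\end{lemma}

\begin{proof}
The two ample cones are open, and one meets the closure of the other.
So some divisor is ample on both $Y$ and $Y'$. Both varieties are then
$\operatorname{Proj}$ of its section ring.
\end{proof}

\section{The nef cone}\label{section-nef}

In this section we show that finitely many of the cones $t\Sigma_j$,
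with $t\in\MW$, make up $\Nef{X}$. This gives the first part of the
conjecture. The next lemma is where the hypothesis $n\geq3$ enters.

\begin{lemma}\label{lemma-finite}
Only finitely many elements of $\MW$ are automorphisms of $X$.
\end{lemma}

\begin{proof}
For such an element $t$, the divisor $t(E_1)$ is a copy of
$\PP^{n-1}$ with normal bundle $\OO(-1)$. Different translations give
different divisors. Suppose that two of these divisors $E\neq E'$
meet. As $n\geq3$, their intersection contains a curve $C$. The
divisor $E'|_E$ is effective and nonzero, hence ample, so
$E'\cdot C>0$. But $C\subset E'$ forces $E'\cdot C<0$. So the divisors
$t(E_1)$ are pairwise disjoint. Intersecting with a line in each of
them shows that their classes are linearly independent. Hence there
are at most $\rho(X)$ of them.
\end{proof}

\begin{theorem}\label{thm-nef}
The cone $\Nef{X}$ is generated by finitely many base-point-free
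classes.
\end{theorem}

\begin{proof}
Consider the pairs $(t,j)$ for which $t\Sigma_j$ contains an ample
class of $X$. The generators of $t\Sigma_j$ are base-point-free on the
SQM $\alpha_j\circ t^{-1}:X\dashrightarrow X_j$. By Lemma
\ref{lemma-proj}, this map is an isomorphism. So the generators are
base-point-free on $X$.

If $(t,j)$ and $(t',j)$ are two such pairs, then
$t'\circ t^{-1}=(\alpha_j\circ t'^{-1})^{-1}\circ(\alpha_j\circ
t^{-1})$ is an automorphism. By Lemma \ref{lemma-finite}, there are
only finitely many such pairs. The union of the corresponding cones is
thus a closed subset of $\Nef{X}$. It contains the ample cone by
Corollary \ref{cor-cover}, so it equals $\Nef{X}$.
\end{proof}

\begin{corollary}\label{cor-nef}
Part $(1)$ of Conjecture \ref{conj} holds for $(X,\Delta)$.
\end{corollary}

\begin{proof}
The cone $\Nef{X}^e=\Nef{X}$ is rational polyhedral, and so has
finitely many faces. Lemma \ref{lemma-domain}, with
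$C=\Sigma=\Nef{X}$ and $G=\Aut^*(X,\Delta)$, gives the fundamental
domain.
\end{proof}

\section{The movable cone}\label{section-movable}

It remains to prove the second part of the conjecture. Together with
Corollary \ref{cor-cover} and the results of \S\ref{section-nef}, this
establishes Theorem \ref{main}.

\begin{theorem}\label{thm-movable}
Part $(2)$ of Conjecture \ref{conj} holds for $(X,\Delta)$.
\end{theorem}

\begin{proof}
Let $Y$ be an SQM of $X$. By Corollary \ref{cor-cover}, an ample class
of $Y$ lies in some cone $t\Sigma_j$. It is then nef on the SQM
$\alpha_j\circ t^{-1}:X\dashrightarrow X_j$, so Lemma \ref{lemma-proj}
gives $\Nef{Y}^e=t\,\Nef{X_j}^e$. Since $t\in\PsAut(X,\Delta)$ by
Lemma \ref{lemma-mw}, the cones $\Nef{Y}^e$ form at most $m$ orbits.

Let $\Sigma=\Sigma_1+\dots+\Sigma_m$ and $G=\PsAut^*(X,\Delta)$. The
group $G$ preserves the lattice $\Pic(X)$ and the cone $\Mov{X}$, and
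Corollary \ref{cor-cover} gives
\[
G\cdot\Sigma=\Mov{X}=\Mov{X}^e.
\]
This closed cone contains the ample cone. It contains no line, because
it lies in the pseudo-effective cone. Lemma \ref{lemma-domain} now
gives the fundamental domain.
\end{proof}

\section{Appendix: Fundamental domains}\label{appendix}

The following lemma is a special case of a theorem of Looijenga
\cite[Proposition 4.1 and Application 4.14]{Looijenga}. We use the
same Dirichlet domain as he does. The finiteness that we need comes
directly from Dickson's lemma, which says that a subset of
$\ZZ_{\geq0}^s$ has finitely many minimal elements for the
coordinatewise order.

\begin{lemma}\label{lemma-domain}
Let $\Lambda$ be a lattice, and let $C\subset\Lambda\otimes\RR$ be a
closed convex cone with nonempty interior that contains no line.
Suppose that $C=G\cdot\Sigma$ for a subgroup $G\subset\GL(\Lambda)$
and a rational polyhedral cone $\Sigma$. Then $G$ has a rational
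polyhedral fundamental domain on $C$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_s\in\Lambda$ generate $\Sigma$. Enlarging $\Sigma$
inside $C$, we may assume that they span $\Lambda\otimes\RR$. In the
dual space, choose a closed ball $\Omega$ of linear forms that are
positive on $C\setminus\{0\}$. By compactness, there is $c>0$ with
$\xi(x)\geq c\|x\|$ for all $\xi\in\Omega$ and $x\in C$. If $g\in G$
fixes some $\xi\in\Omega$, then
$c\|gv_i\|\leq\xi(gv_i)=\xi(v_i)$, which bounds the lattice vectors
$gv_i$. So only finitely many elements of $G$ fix a point of $\Omega$.
Choosing a rational point of $\Omega$ outside finitely many proper
subspaces and rescaling, we obtain an integral form $\xi$, nonnegative
on $C$, with trivial stabilizer in $G$.

Apply Dickson's lemma to the vectors
$(\xi(gv_1),\dots,\xi(gv_s))\in\ZZ_{\geq0}^s$, for $g\in G$. We obtain
$g_1,\dots,g_k\in G$ such that each $g\in G$ satisfies
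$\xi\circ g\geq\xi\circ g_j$ on $\Sigma$ for some $j$. The rational
polyhedral cones
\[
S_j=\{x\in\Sigma \ :\ \xi(g_jx)\leq\xi(g_lx)\text{ for }1\leq l\leq k\}
\]
cover $\Sigma$, and each $g_jS_j$ lies in the convex cone
\[
C_\xi=\{x\in C\ :\ \xi(x)\leq\xi(gx)\text{ for all }g\in G\}.
\]
Hence $\Pi=g_1S_1+\dots+g_kS_k$ is a rational polyhedral subcone of
$C_\xi$ with $G\cdot\Pi=C$. If both $x$ and $gx$ lie in $\Pi$, then
$\xi(x)=\xi(gx)$. For $g\neq1$ this confines $x$ to a hyperplane, so
$\Pi$ and $g^{-1}\Pi$ have disjoint interiors.
\end{proof}

\end{document}
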